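# A short proof of the tight competition complexity of VCG for strongly regular items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyhaghi, Cai, Feng, Li and Weinberg determined how many extra bidders the VCG auction needs to match the optimal welfare, or the optimal revenue, of $n$ additive bidders with $\alpha$-strongly regular values. We give a short, self-contained proof of their theorem. We fix the value distribution and delete bidders one at a time. This gives a first-order linear recurrence inequality, which is an equality for the generalized Pareto distribution. The same recurrence gives an exact formula for the number of extra bidders and shows that it is within $4$ of $(\alpha^{-1/(1-\alpha)}-1)n$.

## 1. Introduction

### Setting

Fix $\alpha\in(0,1]$ and put $\beta=1-\alpha$. Let $F$ be a distribution on $[0,\infty)$ whose density $f$ is positive on an interval and zero elsewhere. On that interval define
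$$
r(v)=\frac{1-F(v)}{f(v)},\qquad \varphi(v)=v-r(v).
$$
The distribution is **$\alpha$-strongly regular** [7] if $\varphi(v)-\alpha v$ is nondecreasing. The case $\alpha=1$ is the monotone hazard rate (MHR) condition.

Let $P_\alpha$ be the generalized Pareto distribution, with tail $(1+v)^{-1/\beta}$ if $\alpha<1$ and $e^{-v}$ if $\alpha=1$. In these two cases $r(v)=\beta(1+v)$ and $r(v)=1$, respectively. So **for $P_\alpha$ the function $\varphi(v)-\alpha v$ is constant**. This is the only property of $P_\alpha$ that we use.

For independent draws $X_1,X_2,\dots$ from $F$, let
$$
M_k=\max(X_1,\dots,X_k),\qquad W_k=\mathbb E M_k,\qquad S_k=\mathbb E[\text{second largest of }X_1,\dots,X_k].
$$
As in [5], let $C_{n,\alpha}$ be the least positive integer $c$ such that $S_{n+c}\ge W_n$ when $F=P_\alpha$. We will see that it exists.

A seller has $m$ items. Bidders are additive and have i.i.d. value vectors, with marginal $F_j$ for item $j$. A bidder's values may be correlated across items. With $k$ bidders:

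- $\mathrm{WEL}_k=\sum_j W_k(F_j)$ is the optimal expected welfare.
- $\mathrm{VCG}_k=\sum_j S_k(F_j)$ is the expected revenue of VCG, which runs a second-price auction for each item.
- $\mathrm{OPT}_k$ is the optimal expected revenue of a Bayesian incentive compatible, individually rational mechanism. Individual rationality gives $\mathrm{OPT}_k\le\mathrm{WEL}_k$.

**Theorem.** *Let $\alpha\in(0,1]$, $n\ge1$ and $C=C_{n,\alpha}$.*

**(a)** *For every $m$ and all $\alpha$-strongly regular $F_1,\dots,F_m$, we have $\mathrm{VCG}_{n+C}\ge \mathrm{WEL}_n$.*

**(b)** *If all values are i.i.d. from $P_\alpha$, then $\mathrm{VCG}_{n+C-1}<\mathrm{WEL}_n$ for every $m$, and $\mathrm{VCG}_{n+C-1}<\mathrm{OPT}_n$ for all sufficiently large $m$.*

**(c)** *The number $n+C$ is the least integer $N>n$ such that*
$$
\prod_{k=n+1}^{N}\Bigl(1-\frac{\beta}{k}\Bigr)\le\alpha\quad\text{if }\alpha<1,
\qquad\qquad
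\sum_{k=n+1}^{N}\frac1k\ge1\quad\text{if }\alpha=1. \tag{$\star$}
$$

**(d)** *Let $\rho=\alpha^{-1/\beta}$ if $\alpha<1$, and $\rho=e$ if $\alpha=1$. Then*
$$
(\rho-1)n<C<(\rho-1)n+4 .
$$
*In particular, $\max\{1/\alpha-1,\,1\}\,n<C<6n/\alpha$.*

### Previous results and proofs

Bulow and Klemperer [6] showed that, for one regular item, one extra bidder lets VCG match the optimal revenue. Eden et al. [9] introduced the multi-item question. Liu and Psomas [12] proved that $S_{4n}\ge W_n$ for MHR distributions.

The main theorem of Beyhaghi, Cai, Feng, Li and Weinberg [5, Theorem 1.1] consists of (a), (b) and the bounds
$$
\max\{1/\alpha-1,\,1\}\,n<C\le 11n/\alpha .
$$
They also note the case $\alpha=1$ of (c). Their proof of (a) has three steps:

1. The difference of two order-statistic densities is shown to have a three-interval sign pattern.
2. A two-point tail bound of Allouah, Bahamou and Besbes [1] is used to replace $F$ by a generalized Pareto distribution fitted at the two crossing points.
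3. The fitted distribution is shifted and rescaled to $P_\alpha$.

The bounds on $C$ come from separate estimates of Pareto integrals, with a case split at $\alpha=1/5$. Babaioff, Feng and Luo [3] also use a three-interval argument, for a related multi-unit problem.

Another route to (a) goes through stochastic orders. Lando, Arab and Oliveira [10] prove a comparison of order statistics that contains the case $\alpha=1$; see also [2, Corollary 5.1]. Their method extends to every $\alpha$ through the description of strong regularity by the convex transform order [14]. That route also counts sign changes of densities, and it then needs a crossing criterion for the increasing concave order.

We do not treat the separate results of [5] on bundling. Those for regular items were recently strengthened by Huang [16].

### What is new

The main contribution is the proof in Section 3. A single recurrence replaces the three steps above, for all $\alpha\in(0,1]$ at once. It applies the definition of strong regularity directly, and needs no sign-change analysis, tail envelope, fitted distribution or Pareto integral.

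Solving the recurrence gives (c) and (d). The paper [5] gives no explicit formula for $\alpha<1$, and locates $C$ up to a constant factor. Part (d) locates it within an additive $4$, uniformly in $n$ and $\alpha$.

For the comparison with $\mathrm{OPT}_n$ we use the entry-fee mechanism of [5], with a shorter analysis. None of the cited results is used as a black box.

## 2. Two classical identities

Let $F$ be $\alpha$-strongly regular. We first check that its mean is finite, so that every $W_k$ is finite. Fix $v_0$ with $f(v_0)>0$. Since $\varphi(v)-\alpha v=\beta v-r(v)$ is nondecreasing, we have $1-F(v)\le(r(v_0)+\beta v)f(v)$ for $v\ge v_0$. Hence, for every $T>0$,
$$
\mathbb E\min(X_1,T)=\int_0^T(1-F(v))\,dv\le v_0+r(v_0)+\beta\,\mathbb E\min(X_1,T).
$$
Rearranging and letting $T\to\infty$ gives $\mathbb E X_1\le (v_0+r(v_0))/\alpha$.

Now let $k\ge2$.

**Revenue is the winner's virtual value** (Myerson [13]). A level $v$ lies between the two largest draws when exactly one draw exceeds it. Also, $M_k$ has density $kF^{k-1}f$. Therefore
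$$
W_k-S_k=\int_0^\infty kF(v)^{k-1}(1-F(v))\,dv=\mathbb E\,r(M_k)>0,
$$
and so
$$
S_k=\mathbb E\,\varphi(M_k). \tag{1}
$$

**Deleting a bidder** (the usual recurrence for order statistics [8]). Delete one of $k$ draws uniformly at random. With probability $1/k$ the largest is deleted and the second largest becomes the maximum. Otherwise the maximum is unchanged. So
$$
kW_{k-1}=(k-1)W_k+S_k. \tag{2}
$$

## 3. The recurrence

**Proposition.** *Let $N>n\ge1$. If $(\star)$ holds, then $S_N\ge W_n$ for every $\alpha$-strongly regular $F$. If $(\star)$ fails, then $S_N<W_n$ for $F=P_\alpha$.*

*Proof.* Put
$$
x_k=\frac{W_N-W_k}{W_N-S_N}.
$$
Then $x_N=0$, and $S_N\ge W_n$ if and only if $x_n\ge1$.

Let $2\le k\le N$. Since $M_k\le M_N$ and $\varphi(v)-\alpha v$ is nondecreasing, (1) gives
$$
S_k-\alpha W_k\le S_N-\alpha W_N. \tag{3}
$$
Using (2) and then (3),
$$
\begin{aligned}
k(W_N-W_{k-1})&=(k-1)(W_N-W_k)+(W_N-S_k)\\
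&\ge(k-1+\alpha)(W_N-W_k)+(W_N-S_N).
\end{aligned}
$$
That is,
$$
\boxed{\;x_{k-1}\ \ge\ \Bigl(1-\frac\beta k\Bigr)x_k+\frac1k\;} \tag{4}
$$

For $P_\alpha$, equality holds in (3), and hence in (4). The coefficients $1-\beta/k$ are positive. So downward induction from $x_N=0$ shows that $P_\alpha$ minimizes $x_n$ among all $\alpha$-strongly regular distributions.

It remains to solve (4) with equality. If $\beta=0$, then $x_n=\sum_{k=n+1}^N 1/k$. If $\beta>0$, the equality reads $1-\beta x_{k-1}=(1-\beta/k)(1-\beta x_k)$, so
$$
1-\beta x_n=\prod_{k=n+1}^N\Bigl(1-\frac\beta k\Bigr).
$$
In both cases, $x_n\ge1$ is exactly $(\star)$. ∎

For $\alpha=1$, inequality (3) is the known fact that under MHR the winner's expected rent $W_k-S_k$ is nonincreasing in $k$; see [4, 11, 15].

## 4. Proof of the theorem

### Parts (c) and (d)

By the Proposition, $P_\alpha$ satisfies $S_N\ge W_n$ exactly when $(\star)$ holds. This gives (c), once we show that some $N$ satisfies $(\star)$.

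Put
$$
\ell_k=\int_0^1\frac{ds}{k-\beta s}.
$$
This equals $-\frac1\beta\ln(1-\beta/k)$ if $\beta>0$, and $1/k$ if $\beta=0$. In both cases $(\star)$ says that $\sum_{k=n+1}^N\ell_k\ge\ln\rho$.

For $0<s\le1$ we have $k-s<k-\beta s\le k+\alpha-s$. Take reciprocals, integrate over $s$, and sum over $k$. The logarithms telescope, giving
$$
\ln\frac{N+\alpha}{n+\alpha}\ \le\ \sum_{k=n+1}^N\ell_k\ <\ \ln\frac Nn .
$$
Thus $(\star)$ forces $N>\rho n$, and it holds whenever $N\ge\rho(n+\alpha)$. So $C$ exists, and
$$
\rho n<n+C<\rho n+\alpha\rho+1. \tag{5}
$$

Next,
$$
\max\{e,1/\alpha\}\le\rho\le e/\alpha. \tag{6}
$$
This is clear for $\alpha=1$. For $\alpha<1$, let $L=\ln(1/\alpha)$. The inequality $\ln y\le y-1$, at $y=\alpha$ and $y=1/\alpha$, gives $\beta\le L\le\beta/\alpha$. Hence $\ln\rho=L/\beta\ge\max\{1,L\}$ and $\ln\rho-L=\alpha L/\beta\le1$, which is (6).

By (6), $\alpha\rho+1\le e+1<4$. So (5) gives $(\rho-1)n<C<(\rho-1)n+4$. Applying (6) again,
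$$
\max\{1/\alpha-1,\;e-1\}\,n\ <\ C\ <\ en/\alpha+3\ <\ 6n/\alpha .
$$

### Part (a)

By (c), $N=n+C$ satisfies $(\star)$. The Proposition gives $S_{n+C}(F_j)\ge W_n(F_j)$ for each item $j$. Sum over $j$.

### Part (b)

Let all values be i.i.d. from $P_\alpha$. By (d), $C\ge2$, so the minimality of $C$ gives $S_{n+C-1}<W_n$. Hence, for every $m$,
$$
\mathrm{VCG}_{n+C-1}=mS_{n+C-1}<mW_n=\mathrm{WEL}_n .
$$
To get the same strict inequality against $\mathrm{OPT}_n$ for large $m$, it suffices to prove
$$
\liminf_{m\to\infty}\frac{\mathrm{OPT}_n}{m}\ge W_n. \tag{7}
$$

Let $v_{ij}$ be bidder $i$'s value for item $j$. Let $p_{ij}=\max_{i'\ne i}v_{i'j}$, with $p_{ij}=0$ if $n=1$. Put $u=\mathbb E(v_{ij}-p_{ij})^+>0$ and fix $\tau\in(0,u)$.

Apply the following mechanism to the reported values. Bidder $i$ *enters* if $\sum_{j\le m}(v_{ij}-p_{ij})^+\ge m\tau$. If she enters, she pays a fee $m\tau$ and buys, at price $p_{ij}$, each item with $v_{ij}>p_{ij}$. Otherwise she gets nothing and pays nothing. Her prices use all the other reports, whether or not those bidders enter.

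The mechanism is feasible, because an item can go only to its strictly highest bidder. Each bidder receives her best option from a menu that does not depend on her report and that includes staying out. So the mechanism is truthful and individually rational.

The items are i.i.d., so the strong law of large numbers applies. Almost surely, bidder $i$ enters for all large $m$, and her payment divided by $m$ tends to
$$
\tau+\mathbb E\bigl[p_{ij}\mathbf 1\{v_{ij}>p_{ij}\}\bigr]
=\tau+\mathbb E\bigl[v_{ij}\mathbf 1\{v_{ij}>p_{ij}\}\bigr]-u
=\tau+\frac{W_n}{n}-u .
$$
The last equality holds by symmetry, since ties have probability zero. Payments are nonnegative, so Fatou's lemma gives
$$
\liminf_{m\to\infty}\frac{\mathrm{OPT}_n}{m}\ge W_n-n(u-\tau).
$$
Letting $\tau\uparrow u$ proves (7), and with it the theorem. ∎

**Example.** Take $n=1$ and $\alpha=1/2$. For $N=2,3,4,5$ the products in $(\star)$ are $\frac34,\frac58,\frac{35}{64},\frac{63}{128}$. Only the last is at most $\frac12$, so $C_{1,1/2}=4$.
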